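\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\lk}{\mathop{\rm lk}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Complexity and $T$-invariant of hyperbolic lattices, and volume of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By a theorem of Cooper, the volume of a closed hyperbolic 3-manifold
is at most $\pi$ times the length of any presentation of its
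fundamental group, and a linear bound also holds in dimension 4. We
prove that no linear bound holds for finite-volume hyperbolic
$n$-manifolds, for any $n\geqslant 5$. For closed complex hyperbolic
manifolds a linear bound holds up to complex dimension 2, and we prove
that from complex dimension 3 on there is not even a polynomial one.
In particular, there are one-ended word hyperbolic groups with
subgroups of index $d\to\infty$ having presentations of length
$d^{o(1)}$. We also determine, up to universal multiplicative
constants, the complexity and the $T$-invariant of the fundamental
group of every closed orientable hyperbolic 3-manifold.
\vspace{2mm}

\noindent MSC (2020): 20F05 (primary), 20F67, 22E40, 57K32, 57M07
(secondary).
\end{abstract}

\section*{Introduction}

One of the few general ways to show that a manifold is complicated is
to show that its fundamental group has no short presentation. This
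idea led Matveev and Pervova~\cite{MaPe} to the complexity $c(G)$ of a
group $G$. Pervova and Petronio~\cite{PePe} estimated it, together
with Delzant's invariant $T(G)$~\cite{Del}, for the finite groups
acting freely on $S^3$, and found families of manifolds for which the
group-theoretic bounds have the correct order of magnitude. The
present paper is about the same problem in negative curvature. There
the natural measure of the size of a manifold $M$ is its volume, and
the question is whether $c(\pi_1M)$ detects it.

Several results suggest that it should. For a closed hyperbolic
3-manifold, Cooper~\cite{Co} proved that
$\vol(M)\leqslant\pi\, T(\pi_1M)$; this was developed further
in~\cite{AL,DP,Yo}. For hyperbolic manifolds of any fixed dimension at
least 4, Gelander~\cite{Ge} proved a linear bound in the opposite
direction. Lazarovich~\cite{La} showed that, for the subgroups of
finite index of a non-elementary torsion-free word hyperbolic group,
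the size of a smallest simplicial classifying space grows linearly
with the index. For lattices of higher rank, on the contrary,
sublinear behaviour is familiar~\cite{ABFG}.

Our main results say that Cooper's inequality is a low-dimensional
phenomenon, and they locate exactly the dimension where it stops.
In real dimension 4 a linear bound follows from the Gauss--Bonnet
formula (Proposition~\ref{four:prop}). In every dimension
$n\geqslant 5$, however, there are towers of finite-volume hyperbolic
$n$-manifolds $M_j$ with
$$c(\pi_1M_j)=o(\vol M_j)$$
(Theorem~\ref{real:thm} and Corollary~\ref{real:cor}). For
$n\geqslant 8$ such towers exist over every non-compact arithmetic
manifold. In every complex dimension $n\geqslant 3$ there are towers
of \emph{closed} complex hyperbolic manifolds with
$$c(\pi_1M_j)=(\vol M_j)^{o(1)}$$
(Theorem~\ref{complex:thm}). So Lazarovich's theorem has no analogue
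for presentations of one-ended word hyperbolic groups, even if linear
growth is weakened to polynomial growth. As far as we know, no such
group was previously shown to have vanishing stable presentation
length in the sense of~\cite{Yo}.

We complete the picture in dimension 3, where the presentations can be
much longer than the volume predicts. Both $c(\pi_1M)$ and $T(\pi_1M)$
are comparable to
$$\vol(M)+\sum_\gamma\log\frac1{\ell(\gamma)},$$
the sum being over the short closed geodesics
(Theorem~\ref{three:thm}). This describes, up to a constant factor,
the lower bound for the complexity of a closed hyperbolic 3-manifold
that the complexity of its group provides. The estimate for a single
geodesic goes back to White~\cite{Wh} and to Agol and Liu~\cite{AL};
what we add is that the contributions of different geodesics
accumulate.

The short presentations come from maps onto free Abelian groups with
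finitely presented kernel. In the real case we start from the fibration
of a hyperbolic 5-manifold found by Italiano, Martelli and
Migliorini~\cite{IMM}. A fibration by itself is not enough, as
dimension 3 shows. The key point is that the first $L^2$-Betti number
of this fibre vanishes (Proposition~\ref{fibre:prop}). By a theorem of
Kielak~\cite{Ki} the covers of the fibre then need very few
generators, and the monodromy has to be recorded on these generators
only. We pass from dimension 5 to higher dimensions by assembling
totally geodesic hypersurfaces, in the spirit of the rebuilding method
of~\cite{ABFG}. In the complex case we use a criterion of Llosa
Isenrich and Py~\cite{LP} to construct maps onto $\Z^s$ with finitely
presented kernel, for arbitrarily large $s$.

One natural case is left open: our real hyperbolic examples have
cusps, and we do not decide what happens for closed real hyperbolic
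manifolds of dimension at least 5.

\section{Main definitions}\label{def:section}

\paragraph{Groups}
The two invariants we study are the following~\cite{MaPe,Del}.

\begin{definition}
Let $G$ be a finitely presented group. Its \emph{complexity} $c(G)$
and its \emph{$T$-invariant} $T(G)$ are the minima of
$\sum_i|r_i|$ and of $\sum_i\max\{|r_i|-2,0\}$, respectively, over all
finite presentations $\langle a_1,\ldots,a_n\mid r_1,\ldots,r_m\rangle$
of $G$.
\end{definition}

A group without 2-torsion has a presentation consisting of $T(G)$
relations of length 3 (see~\cite[Section~2]{PePe}), so
$T(G)\leqslant c(G)\leqslant 3T(G)$. All our estimates therefore apply
to both invariants.

We always assume that the 2-cells of a complex $X$ are attached along
edge paths, and we call \emph{length} of $X$ the total length of these
paths. Collapsing a maximal tree shows that $c(\pi_1X)$ is at most the
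length of $X$. Since length is multiplicative under coverings, a
subgroup $G'$ of finite index satisfies
\begin{equation}\label{index:eq}
c(G')\leqslant [G:G']\,c(G).
\end{equation}
A subgraph of a connected complex \emph{carries} $\pi_1$ if it is
connected and its inclusion is surjective on fundamental groups.

\begin{definition}\label{cheap:def}
Let $G=\pi_1X$, with $X$ a finite connected complex.
\begin{enumerate}
\item $G$ is \emph{cheaply generated} if for every $\varepsilon>0$
there is a connected cover of $X$, of some finite degree $d$, in which
$\pi_1$ is carried by a subgraph with at most $\varepsilon d$ edges.
\item $G$ is \emph{cheaply presented} if for every $\varepsilon>0$ it
has a subgroup $G'$ of finite index with
$c(G')\leqslant\varepsilon\,[G:G']$.
\end{enumerate}
\end{definition}

\begin{remark}\label{comm:rem}
The first property does not depend on $X$, because a cellular map
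between finite complexes, and hence each of its lifts, stretches edges
by a bounded factor. If a subgraph carries $\pi_1$, so does its full
preimage in any connected cover. Together with~\eqref{index:eq}, this
shows that both properties depend only on the commensurability class
of $G$.
\end{remark}

\paragraph{Manifolds}
Hyperbolic manifolds are complete, connected and of finite volume. A
\emph{cofinal tower} over $M$ is a sequence of finite coverings
$M\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ such that every finite
covering of $M$ is covered by some $M_j$.

If $q$ is a rational quadratic form of signature $(n,1)$ with
$n\geqslant 2$, the group ${\rm O}(q,\Z)$ acts on $\HH^n$ with finite
covolume. Every non-cocompact arithmetic lattice of
${\rm Isom}(\HH^n)$ is commensurable with such a group. We write
$I_{n,1}=x_1^2+\ldots+x_n^2-x_0^2$.

\section{Estimates in dimensions 3 and 4}\label{low:section}

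\paragraph{Dimension 4}
Here a standard argument gives the analogue of Cooper's inequality.

\begin{proposition}\label{four:prop}
There is a constant $C$ such that $\vol(M)\leqslant C\,T(\pi_1M)$ for
every real hyperbolic $4$-manifold $M$, and for every closed complex
hyperbolic manifold $M$ of complex dimension at most $2$.
\end{proposition}

\begin{proof}
In real dimension 4 the volume is a fixed positive multiple of
$\chi(M)\leqslant 2+b_2(M)$. As $M$ is aspherical, $b_2(M)$ is at most
the number of relations of any presentation of $\pi_1M$, and there is
at least one relation. For a closed surface, every generator occurs in
some relation, so $b_1(M)\leqslant 3T(\pi_1M)$.
\end{proof}

\paragraph{Dimension 3}
In this paragraph $M$ is a closed orientable hyperbolic 3-manifold and
$C$ denotes various universal constants. Consider the thick-thin
decomposition for a fixed parameter smaller than the Margulis
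constant. The standard estimates for Margulis tubes (see~\cite{Me})
provide a universal $\mu>0$ such that a primitive closed geodesic
$\gamma$ of length $\ell(\gamma)<\mu$ is the core of a tube of radius
\begin{equation}\label{radius:eq}
r(\gamma)\geqslant\tfrac13\log\big(1/\ell(\gamma)\big)\geqslant 1 .
\end{equation}
We call these geodesics \emph{short}. Their tubes are disjoint and a
definite distance apart.

\begin{theorem}\label{three:thm}
Set $V(M)=\vol(M)+\sum_\gamma\log(1/\ell(\gamma))$, where $\gamma$
runs over the short geodesics. Then
$$C^{-1}\,V(M)\leqslant T(\pi_1M)\leqslant c(\pi_1M)\leqslant C\,V(M).$$
\end{theorem}

The lower bound uses the following fact.

\begin{lemma}\label{matrix:lem}
Suppose that the columns of an integer matrix $A$ have $L^1$-norm at
most $3$, and that at most $t$ of them have norm $3$. Then $\ker A$ is
spanned over $\Q$ by integer vectors whose entries have absolute value
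at most $4\cdot 12^t$.
\end{lemma}

\begin{proof}
The kernel is spanned by its vectors of minimal support. Keep only the
$m$ columns of one such support and delete the zero rows. The
resulting matrix has rank $m-1$, so it has at least $m-1$ rows, and
its kernel is spanned by a vector whose entries are minors, up to sign.

Let $\Delta$ be the graph having the rows as vertices and the columns
of norm 2 as edges; an entry $\pm2$ gives a loop. By minimality the
matrix does not split into blocks, so $\Delta$ has at most $2t+1$
components. Hence $b_1(\Delta)\leqslant m-(m-1)+2t+1=2t+2$.

Expanding a minor along its columns of norm 3, we write it as a signed
sum of at most $3^t$ minors in the other columns. In each of these we
expand along rows and columns of norm 1 as long as possible. Either a
zero row or column appears, or we are left with a matrix all of whose
rows and columns have norm 2. Such a matrix corresponds to a family of
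disjoint cycles of $\Delta$, each contributing a factor of absolute
value at most 2. This gives the bound $3^t\,2^{2t+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three:thm}]
We begin with the lower bound. Put $T=T(\pi_1M)$. By Cooper's theorem
and~\eqref{radius:eq} it is enough to show that
$\sum_\gamma r(\gamma)\leqslant CT$. Let $X$ be a presentation complex
made of $T$ triangles. Let $f:X\to M$ be a map that is straight on
each cell, induces an isomorphism on $\pi_1$, and sends the vertex
outside the tubes. Its total area is at most $\pi T$.

Fix an open tube $U$, of radius $r$. The components of $f^{-1}(U)$ in
the triangles are convex sets, which we call \emph{pieces}, and its
components in the edges are called \emph{segments}. A piece is
\emph{central} if it meets all three sides of its triangle. Let $t$ be
the number of central pieces and $a$ the total area of all pieces. Two
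disjoint convex sets avoiding the vertices of a triangle cannot both
meet its three sides. Summing over all tubes, we thus have
\begin{equation}\label{sum:eq}
\sum t\leqslant T,\qquad \sum a\leqslant\pi T .
\end{equation}

Let $A$ be the boundary matrix from pieces to segments. In cylindrical
coordinates on $U$ consider the closed form
$\omega=\psi(\rho)\sinh\rho\,d\rho\wedge d\theta$, where
$0\leqslant\psi\leqslant1$ is a cut-off function equal to 1 near 0 and
to 0 near $r$. We choose $\psi$ so that the integral $w$ of $\omega$
on a meridian disc is at least $\pi(\cosh r-1)$. An integer vector
$z\in\ker A$ defines a 2-cycle of $M$ relative to $M\setminus U$, so
$\int_zf^*\omega\in w\Z$.

This integral is non-zero for some $z$. Indeed, fix a lift
$\widetilde U\subset\HH^3$. Approximating a large circle, we find an
edge loop of $\widetilde X$ whose image misses $\widetilde U$ and
links its axis once. The loop bounds a 2-chain in $\widetilde X$, and
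the part of this chain lying over $\widetilde U$ projects to a vector
$z$ with integral $\pm w$.

By Lemma~\ref{matrix:lem} we can then choose $z$ with non-zero
integral and entries bounded by $4\cdot12^t$. As $\omega$ has
pointwise norm at most 1, we get
$\pi(\cosh r-1)\leqslant 4\cdot 12^t a$. Therefore
$r\leqslant t\log 12+Ca$, and~\eqref{sum:eq} gives the conclusion.

For the upper bound, let $M_0$ be the complement of the tubes. It has
universally bounded geometry, so it has a triangulation with at most
$C\vol(M)$ tetrahedra, all uniformly bi-Lipschitz to the standard one.
This gives a presentation of $\pi_1M_0$ of length at most $C\vol(M)$,
and it remains to kill the meridians.

Consider a tube $U$ with core $\gamma$ and $k$ triangles on its
boundary. A maximal tree of $\partial U$ and a disjoint maximal tree
of the dual graph determine a basis $x,y$ of $\pi_1(\partial U)$,
consisting of loops with at most $Ck$ edges, whose dual cocycles take
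values in $\{0,\pm1\}$. The meridian has length $2\pi\sinh r$, so it
is equal to $x^uy^v$ with $|u|,|v|\leqslant C\sinh r$. By repeated
squaring, as in~\cite[Section~3]{PePe}, the relation $x^uy^v$ can be
imposed at a cost of $C(k+r)$ in length. Finally
$\vol(U)=\pi\ell(\gamma)\sinh^2r$ yields
$r\leqslant C\big(\log(1/\ell(\gamma))+\vol(U)\big)$, and we sum over
the tubes.
\end{proof}

\section{Upper estimates}\label{upper:section}

This section contains the general constructions of short presentations
used in the rest of the paper.

\paragraph{Extensions}
The first two results pass from an infinite group to a cheaply
generated one, and from a cheaply generated group to a cheaply
presented one.

\begin{lemma}\label{gen:lem}
Let $G=K\rtimes\langle t\rangle$ be finitely presented, with $t$ of
infinite order and $K$ finitely generated, infinite and residually
finite. Then $G$ is cheaply generated.
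\end{lemma}

\begin{proof}
Take a characteristic subgroup $K'<K$ of large finite index $m$. The
subgroup $K'\rtimes\langle t^L\rangle$ has index $mL$. It is generated
by loops of total length $C_m+CL$, where $C$ depends only on $G$ and
$C_m$ does not depend on $L$. Let $L\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proposition}\label{ext:prop}
If $K$ is finitely presented and cheaply generated, then every
semidirect product $G=K\rtimes_\theta\Z$ is cheaply presented.
\end{proposition}

\begin{proof}
Let $X$ be a presentation complex for $K$, of length $l$. Fix $L$ and
a cellular map $f:X\to X$ inducing $\theta^L$. It sends each edge to a
path of length at most some $D\geqslant 1$. Choose a cover $X'$, of
degree $d$, in which $\pi_1$ is carried by a subgraph $Y$ with at most
$d/D$ edges. By Remark~\ref{comm:rem} we may assume that $K'=\pi_1X'$
is characteristic in $K$, so $f$ lifts to $f':X'\to X'$.

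Attach $Y\times[0,1]$ to $X'$ by the inclusion on one end and by $f'$
on the other. Since $Y$ carries $\pi_1$, the resulting complex has
fundamental group $K'\rtimes_{\theta^L}\Z$, which has index $dL$ in
$G$. Its length is at most $dl+(D+3)d/D\leqslant d(l+4)$. The ratio of
length to index is at most $(l+4)/L$, and $L$ was arbitrary.
\end{proof}

When the Abelian quotient has large rank the saving is much greater.

\begin{proposition}\label{torus:prop}
Let $p:G\to\Z^s$, with $s\geqslant 2$, be an epimorphism whose kernel
$K$ is finitely presented. Then the subgroups $G_N=p^{-1}(N\Z^s)$,
which have index $N^s$, satisfy $c(G_N)\leqslant CN^2$ with $C$
independent of $N$.
\end{proposition}

\begin{proof}
Start from a finite presentation of $K$. Add generators
$t_1,\ldots,t_s$ lifting the standard basis, and relations expressing
$[t_i,t_j]$ and $t_ixt_i^{-1}$, for $x$ a generator of $K$, as words
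in the generators of $K$. This is a presentation of $G$. The cover of
its complex corresponding to $G_N$ projects to the torus $(\R/N\Z)^s$,
subdivided into unit cubes, with boundedly many cells over each cell.

Let $\Theta$ be the union of the coordinate 2-tori through the origin,
and let $Y$ be the subcomplex lying over $\Theta$. Its length is at
most $CN^2$. Over each vertex of $\Theta$ there is a presentation
complex of $K$, and the cells over an edge identify two copies of $K$
by an isomorphism. So the image of one copy of $K$ is normal in
$\pi_1Y$, with quotient $\pi_1\Theta=N\Z^s$. The map $\pi_1Y\to G_N$
is an isomorphism on this normal subgroup and on the quotient, hence
it is an isomorphism.
\end{proof}

\paragraph{Complexes of groups}
The next result is an analogue for presentation length of the
bootstrapping principle of~\cite{ABFG}.

\begin{proposition}\label{boot:prop}
Let $G$ act cocompactly on a simply connected simplicial $2$-complex,
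in such a way that the stabilizer $G_\sigma$ of each simplex $\sigma$
fixes it pointwise. Assume that each $G_\sigma$ is residually finite
and has a finite classifying space, and that its subgroups of finite
index are separable in $G$.
\begin{enumerate}
\item If the stabilizers of the vertices are cheaply generated and
those of the edges are infinite, then $G$ is cheaply generated.
\item If the stabilizers of the vertices are cheaply presented, those
of the edges are cheaply generated, and those of the triangles are
infinite, then $G$ is cheaply presented.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Borel construction~\cite[Section~6.1]{Geo}, $G$ is the
fundamental group of a finite complex $X$ with one piece
$X_\sigma\times\sigma$ for each orbit of simplices. Here $X_\sigma$ is
a finite classifying space for $G_\sigma$, and the piece is attached
along $X_\sigma\times\partial\sigma$ by a cellular map to the pieces
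of the faces of $\sigma$. We denote vertices, edges and triangles by
$v,e,\tau$, and by $C$ constants depending only on $X$.

Suppose that a finite cover $\widehat X_\sigma$ of each $X_\sigma$ has
been chosen. By separability there is a finite regular cover
$X'\to X$, of some degree $d$, such that every piece of $X'$ over
$\sigma$ has the form $X'_\sigma\times\sigma$ with $X'_\sigma$
covering $\widehat X_\sigma$. We now fix $\varepsilon>0$ and make the
choices in order of increasing dimension.

For the first assertion, choose the covers $\widehat X_v$ with
carrying subgraphs as in Definition~\ref{cheap:def}, and let
$D\geqslant1$ bound the distance from any vertex to these subgraphs.
Then choose the $\widehat X_e$ of degree at least $D/\varepsilon$, so
that $X'$ has at most $C\varepsilon d/D$ edge pieces. Take the
preimages of the subgraphs in the vertex pieces of $X'$, and join them
by one path of length at most $2D+1$ across each edge piece. The
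resulting graph carries $\pi_1$ and has at most $C\varepsilon d$
edges.

For the second assertion, make the following choices.
\begin{itemize}
\item Covers $\widehat X_v$, presentation complexes $Y_v$ for their
groups of length at most $\varepsilon\deg\widehat X_v$, and cellular
maps $g_v$ from the 2-skeleton of $\widehat X_v$ to $Y_v$ inducing
isomorphisms on $\pi_1$. Let $D_1\geqslant1$ bound the length of the
image of an edge under these maps.
\item Covers $\widehat X_e$ with carrying subgraphs $Y_e$ having at
most $(\varepsilon/D_1)\deg\widehat X_e$ edges. Let $D_2\geqslant1$
bound the distance from any vertex to these subgraphs.
\item Covers $\widehat X_\tau$ of degree at least
$D_1D_2/\varepsilon$.
\end{itemize}
These data lift to the pieces of $X'$, with the same constants; we
denote the lifts by $Y'_v$, $g'_v$ and $Y'_e$.

By van Kampen's theorem, the following three modifications do not
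change the fundamental group of $X'$. First replace each piece
$X'_\tau\times\tau$ by a single 2-cell $\{x\}\times\tau$. Its boundary
has length at most $C$, and after a homotopy it has length at most
$CD_2$ and crosses the edge pieces only along segments
$\{y\}\times e$ with $y$ a vertex of $Y'_e$. Next replace each piece
$X'_e\times e$ by $Y'_e\times e$. Finally replace each $X'_v$ by
$Y'_v$, composing the attaching maps with $g'_v$.

In the resulting 2-complex the $Y'_v$ have total length at most
$C\varepsilon d$. The edge pieces give at most $C\varepsilon d/D_1$
cells of length at most $CD_1$. The triangles give at most
$C\varepsilon d/(D_1D_2)$ cells of length at most $CD_1D_2$. Hence
$c(\pi_1X')\leqslant C\varepsilon d$.
\end{proof}

\section{Real hyperbolic lattices}\label{real:section}

In this section we prove the following result.

\begin{theorem}\label{real:thm}
For every $n\geqslant 5$ the group ${\rm O}(I_{n,1},\Z)$ is cheaply
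presented. For $n\geqslant 8$, so is every non-cocompact arithmetic
lattice of ${\rm Isom}(\HH^n)$.
\end{theorem}

\begin{corollary}\label{real:cor}
Let $M$ be a hyperbolic manifold whose fundamental group is
commensurable with one of these lattices. Along every cofinal tower
over $M$,
$$\lim_{j\to\infty}\frac{c(\pi_1M_j)}{\vol(M_j)}=0 .$$
Moreover $\log|\Tor H_1(M_j;\Z)|$ and $\dim H_2(M_j;\mathbb F)$, for
any field $\mathbb F$, are $o(\vol M_j)$.
\end{corollary}

\begin{proof}
The limit follows from~\eqref{index:eq}. The other two quantities are
at most $c(\pi_1M_j)$, the first by~\cite[Section~2]{PePe} and the
second because $M_j$ is aspherical.
\end{proof}

\paragraph{Kernels of integral classes}
We write $\beta(G)$ for the first $L^2$-Betti number of $G$. Its
vanishing is a commensurability invariant, and we need the following
standard facts~\cite{Lu,PT}.
\begin{enumerate}
\item[(B1)] $\beta$ vanishes on the lattices of ${\rm Isom}(\HH^m)$
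for $m\geqslant 3$.
\item[(B2)] If $G=A*_EB$ then $\beta(A)\leqslant\beta(G)+\beta(E)$, by
the Mayer--Vietoris sequence.
\item[(B3)] Suppose that $G$ is generated by subgroups with $\beta=0$,
any two of which are joined by a chain of such subgroups with infinite
consecutive intersections. Then $\beta(G)=0$.
\item[(B4)] If $G$ has an infinite normal subgroup with $\beta=0$,
then $\beta(G)=0$.
\end{enumerate}

Let $G$ be torsion-free and satisfy the strong Atiyah conjecture. Each
subgroup $H$ then has a Linnell skew field $\mathcal D_H\supset\Q H$,
and $\beta(H)=\dim H_1(H;\mathcal D_H)$. If $H_0$ is normal in $H$
with quotient a finitely generated free Abelian group $B$, then
$\mathcal D_H$ is the Ore field of fractions of the crossed product
$\mathcal D_{H_0}*B$ (see~\cite[Chapter~10]{Lu} and~\cite{Ki}). The
next lemma rests on a growth argument for modules over such crossed
products, of the kind used by Brookes and Groves~\cite{BG}.

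\begin{lemma}\label{span:lem}
Let $G$ be finitely generated and torsion-free, and assume that it
satisfies the strong Atiyah conjecture. Suppose that $H^1(G;\Q)$ has a
basis $\varphi_1,\ldots,\varphi_k$ with $\beta(\ker\varphi_i)=0$ for
all $i$. Then $\beta(\ker\varphi)=0$ for every non-zero
$\varphi\in H^1(G;\Q)$.
\end{lemma}

\begin{proof}
We may assume $k\geqslant2$. Let $G_0$ be the kernel of the map from
$G$ onto $A=H_1(G;\Z)/\Tor$, and put $\mathcal D=\mathcal D_{G_0}$.
The $\mathcal D$-vector space $V=H_1(G_0;\mathcal D)$ is a module over
$\mathcal D*A$. If $H$ is the preimage of a subgroup $B<A$, Shapiro's
lemma and the flatness of Ore localization give
$H_1(H;\mathcal D_H)=\mathcal D_H\otimes_{\mathcal D*B}V$. So
$\beta(H)=0$ if and only if, for every $v\in V$, the translates of $v$
by $B$ are linearly dependent over $\mathcal D$.

Choose $t_1,\ldots,t_k\in A$ with $\varphi_i(t_j)\neq0$ exactly when
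$i=j$, and fix $v\in V$. Order $\mathbb N^k$ by total degree and then
lexicographically. Let $E$ be the set of those $a\in\mathbb N^k$ for
which $t^av$ is not in the span of the $t^bv$ with $b<a$. Since the
$t_i$ act semilinearly, the complement of $E$ is closed under addition
of elements of $\mathbb N^k$.

For each $i$ the $t_j$ with $j\neq i$ generate a subgroup of finite
index in the kernel of $\varphi_i$ on $A$. By hypothesis the
complement of $E$ thus contains an element with $a_i=0$. Let $m$
exceed all the coordinates of these $k$ elements. If $a\in E$, then
for each $i$ there is $j\ne i$ with $a_j<m$; hence at least two
coordinates of $a$ are smaller than $m$. It follows that the $t^av$ of
total degree at most $N$ span a space of dimension $O(N^{k-2})$.

Now let $B=\langle t_1,\ldots,t_k\rangle\cap\ker\varphi$, which has
rank $k-1$. Suppose that the translates of $v$ by $B$ were
independent. Applying $(t_1\cdots t_k)^N$ to those with exponents in
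$[-N,N]^k$, we would get at least ${\rm const}\cdot N^{k-1}$
independent vectors $t^av$ of total degree at most $2kN$. This is
impossible for large $N$. So $\beta$ vanishes on the preimage of $B$,
which has finite index in $\ker\varphi$.
\end{proof}

\paragraph{Dimension 5}
Let $P\subset\HH^5$ be the polytope defined in the Klein model by the
16 inequalities
$$\pm x_1\pm x_2\pm x_3\pm x_4\pm x_5\leqslant 1$$
with an even number of minus signs. It is right-angled and has finite
volume~\cite{IMM}. Two facets are adjacent if their sign vectors
differ in two places, and non-adjacent if they differ in four. One
sees directly that
\begin{equation}\label{two:eq}
\text{at most two other facets are non-adjacent to both of two given facets.}
\end{equation}

Let $S$ be the set of facets and $W$ the reflection group of $P$. For
$R\subset S$ let $W_R$ be the subgroup generated by $R$, and let
$\lk(s)$ be the set of facets adjacent to $s$. The normal vectors
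$(\pm1,\ldots,\pm1;1)$ have norm 4 and mutual products $0$ or $-4$ for
the form $I_{5,1}$. So $W$ preserves the lattice they span, and it is
commensurable with ${\rm O}(I_{5,1},\Z)$.

The commutator subgroup $W'$ is torsion-free of finite index, and it
satisfies the strong Atiyah conjecture~\cite{LOS}.

\begin{proposition}\label{fibre:prop}
We have $\beta(\ker\varphi)=0$ for every non-zero
$\varphi\in H^1(W';\Q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{span:lem} it suffices to treat a spanning set of
classes. We have $H^1(W';\Q)=\bigoplus_\chi H^1(W;\Q_\chi)$, where
$\chi$ runs over the homomorphisms $W\to\{\pm1\}$. A cocycle with
values in $\Q_\chi$ is an affine action of $W$ on the line with linear
part $\chi$. The generators with $\chi=1$ act trivially, since they
have order 2. The others act as reflections, and the only condition is
that adjacent ones have the same centre. The cocycles for which all
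centres are 0 or 1 span the space of cocycles.

So $H^1(W';\Q)$ is spanned by classes of the following form. There are
disjoint non-empty sets $R_0,R_1\subset S$, with no facet of $R_0$
adjacent to one of $R_1$. The elements of $R_i$ act as the reflection
with centre $i$, the other generators act trivially, and $\varphi$ is
the resulting action of $W'$ by translations. By~\eqref{two:eq} one of
the two sets, say $R_0$, has at most two elements.

Put $A=W_{S\setminus R_0}$. We claim that $\beta(A)=0$. For
$s\in R\subset S$ we have
$$W_R=W_{R\setminus s}*_{W_{R\cap\lk(s)}}\big(W_{R\cap\lk(s)}\times\Z/2\big),$$
so (B2) gives
\begin{equation}\label{remove:eq}
\beta(W_{R\setminus s})\leqslant\beta(W_R)+\beta(W_{R\cap\lk(s)}).
\end{equation}
The groups $W$, $W_{\lk(s)}$ and, for adjacent $s$ and $t$,
$W_{\lk(s)\cap\lk(t)}$ are the reflection groups of faces of $P$ of
dimension 5, 4 and 3. By (B1) they have $\beta=0$.
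From~\eqref{remove:eq} we get first $\beta(W_{S\setminus s})=0$ and
$\beta(W_{\lk(t)\setminus s})=0$, and then
$\beta(W_{S\setminus\{s,t\}})=0$, for all $s$ and $t$. The claim is
proved.

The group $A$ fixes a point of the line, so $\varphi$ vanishes on
$wAw^{-1}\cap W'$ for all $w\in W$. These subgroups have $\beta=0$ and
generate a normal subgroup $N$ of $\ker\varphi$. For $s\in R_0$ the
intersection $A\cap sAs$ contains $W_{\lk(s)\setminus R_0}$, which
contains the reflection group of a 3-dimensional face and is therefore
infinite. Since $W$ is generated by $A$ and $R_0$, any two conjugates
of $A$ are joined by a chain of conjugates with infinite consecutive
intersections. Then $\beta(N)=0$ by (B3), and $\beta(\ker\varphi)=0$
by (B4).
\end{proof}

\begin{proposition}\label{five:prop}
The group ${\rm O}(I_{5,1},\Z)$ is cheaply presented.
\end{proposition}

\begin{proof}
Italiano, Martelli and Migliorini~\cite{IMM} proved that the
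hyperbolic 5-manifold corresponding to the kernel of a certain
homomorphism $W\to(\Z/2)^8$ fibres over the circle, the fibre being
the interior of a compact manifold. This kernel contains $W'$. Lifting
the fibration, we get $W'=K\rtimes\Z$ with $K$ finitely presented. By
Proposition~\ref{fibre:prop} we have $\beta(K)=0$.

Kielak's theorem~\cite{Ki} states that an infinite, finitely
generated, virtually RFRS group with $\beta=0$ has a subgroup of
finite index that maps onto $\Z$ with finitely generated kernel. It
applies to $K$, because subgroups of finitely generated right-angled
Coxeter groups are virtually RFRS~\cite{Ag1}. The kernel it provides
is infinite, since $W'$ is not virtually solvable, and it is
residually finite. By Lemma~\ref{gen:lem} and Remark~\ref{comm:rem}
the group $K$ is cheaply generated. By Proposition~\ref{ext:prop} the
group $W'$ is cheaply presented.
\end{proof}

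\paragraph{Higher dimensions}
We now apply Proposition~\ref{boot:prop} to the nerve of an
arrangement of hyperplanes.

\begin{lemma}\label{nerve:lem}
Let $q=q'\oplus\langle a\rangle$ be a rational form of signature
$(n,1)$, with $a>0$ and $n\geqslant 4$. Then a subgroup $\Gamma$ of
finite index in ${\rm O}(q,\Z)$ has an action satisfying the general
assumptions of Proposition~\ref{boot:prop}. The stabilizer of a
$j$-simplex is commensurable with ${\rm O}(q'',\Z)$ for a rational
form $q''$ of signature $(m,1)$ with $n-j-1\leqslant m\leqslant n-1$,
and for a vertex $q''=q'$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup of the principal congruence subgroup of
level 3 that preserves $\HH^n$. The rational points of the identity
component of ${\rm O}(q,\R)$ are dense in it. So the rational
hyperplanes on which $q$ restricts to a form isometric to $q'$ are
dense among all hyperplanes of $\HH^n$.

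Remove from $\HH^n$ an invariant family of disjoint open horoballs,
possibly empty, so that $\Gamma$ acts cocompactly on the remaining set
$Q$. Each point of $Q$ is interior to a compact simplex bounded by
hyperplanes of the above kind. Finitely many $\Gamma$-orbits of such
simplices cover $Q$. Let $\mathcal A$ be the family of their bounding
hyperplanes. These have integral normal vectors of bounded norm, so
$\mathcal A$ is locally finite.

Each chamber of $\mathcal A$ lies in one of the simplices or in one of
the horoballs. Being convex, it has boundary homeomorphic to $S^{n-1}$
or to $\R^{n-1}$. Thus $\HH^n$ is obtained from the union of
$\mathcal A$ by attaching contractible sets along simply connected
ones, and this union is simply connected. By the nerve theorem, so is
the 2-skeleton $\mathcal N$ of the nerve of $\mathcal A$.

The normal vectors of a simplex of $\mathcal N$ span a positive
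definite rational subspace $U$, and there are finitely many
possibilities for their Gram matrix. By the finiteness theorem for
integral orbits~\cite{BH}, $\Gamma$ acts cocompactly on $\mathcal N$.
An element of $\Gamma$ stabilizing the simplex acts on $U\cap\Z^{n+1}$
with finite order and trivially modulo 3, hence trivially. So the
stabilizer fixes the simplex pointwise and is commensurable with
${\rm O}(q|_{U^\perp},\Z)$. It is torsion-free and geometrically
finite, so it has a finite classifying space, and it is residually
finite. Finally, the geometrically finite subgroups of
${\rm O}(q,\Z)$ are separable, by a theorem of Bergeron, Haglund and
Wise~\cite{BHW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real:thm}]
We first show that ${\rm O}(q,\Z)$ is cheaply generated for every
rational form $q$ of signature $(n,1)$ with $n\geqslant3$. For $n=3$
this follows from Lemma~\ref{gen:lem}, because hyperbolic 3-manifolds
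virtually fibre over the circle~\cite{Ag1,Ag2,Wi}. For $n\geqslant4$
we diagonalize $q$ and apply Lemma~\ref{nerve:lem}. The vertex
stabilizers are cheaply generated by induction, and the edge
stabilizers are lattices in dimension at least 2. So
Proposition~\ref{boot:prop}(1) applies.

Next we show, by induction on $n\geqslant 5$, that ${\rm O}(q,\Z)$ is
cheaply presented if
$$q=I_{5,1}\oplus\langle a_1,\ldots,a_{n-5}\rangle,\qquad a_i\in\Q_{>0}.$$
The case $n=5$ is Proposition~\ref{five:prop}. For $n\geqslant 6$,
apply Lemma~\ref{nerve:lem} with $a=a_{n-5}$. The vertex stabilizers
are cheaply presented by induction. The edge stabilizers are lattices
in dimension at least 4, so they are cheaply generated by the first
step. The triangle stabilizers are infinite. So
Proposition~\ref{boot:prop}(2) applies.

This covers $I_{n,1}$. By the Hasse--Minkowski theorem, a
non-degenerate rational form in at least four variables represents
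every non-zero rational number that it represents over $\R$. If
$n\geqslant 8$ we can therefore split off from any $q$ first
$\langle-1\rangle$ and then five copies of $\langle1\rangle$, and $q$
has the above form.
\end{proof}

\section{Complex hyperbolic lattices}\label{complex:section}

Let $\mathbb B\subset\mathbb C^n$ be the unit ball with its complex
hyperbolic metric. For every $n$ there are closed arithmetic manifolds
$\mathbb B/\Gamma$ with positive first Betti number, by a theorem of
Kazhdan~\cite{Ka}. Their fundamental groups are one-ended and word
hyperbolic.

\begin{theorem}\label{complex:thm}
Let $M=\mathbb B/\Gamma$ be a closed arithmetic complex hyperbolic
manifold of complex dimension $n\geqslant3$, with $b_1(M)>0$. Then
there is a cofinal tower over $M$ such that
$$\lim_{j\to\infty}\frac{\log c(\pi_1M_j)}{\log\vol(M_j)}=0 .$$
\end{theorem}

We keep these assumptions on $M$ for the rest of the section. For a
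finite cover $M'$ we denote by $\Omega(M')$ the space of holomorphic
1-forms on $M'$. These forms are closed, and taking the class of the
real part is an isomorphism $\Omega(M')\to H^1(M';\R)$ of real vector
spaces.

\paragraph{Holomorphic forms}
For $s=1$ the next lemma says that the Albanese map of some cover is
an immersion. This is a result of Eyssidieux~\cite{Ey}, used
in~\cite{LP}, and our proof also relies on the density of the
commensurator.

\begin{lemma}\label{interp:lem}
Let $s\geqslant 1$, and let $\mathcal C\subset\mathbb B^s$ be the set
of $s$-tuples whose pairwise distances lie in the interval $(1,4s)$.
There is a finite cover $M'$ of $M$ such that the evaluation map
$$\Omega(M')\to T^*_{x_1}\mathbb B\oplus\ldots\oplus T^*_{x_s}\mathbb B$$
is surjective for all $(x_1,\ldots,x_s)\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the space of holomorphic functions on $\mathbb B$
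whose differential is invariant under some subgroup of finite index of
$\Gamma$. It contains a non-constant function, because $b_1(M)>0$. It
is invariant under the commensurator of $\Gamma$, which is dense in
${\rm PU}(n,1)$. So its closure $\overline{\mathcal F}$, for locally
uniform convergence, is invariant under ${\rm PU}(n,1)$, and hence
under the complexified Lie algebra. The latter acts through the vector
fields
$$\partial_i,\qquad z_i\partial_j,\qquad z_i\textstyle\sum_jz_j\partial_j .$$
Averaging against characters of the circle of scalar rotations, we find
in $\overline{\mathcal F}$ a non-zero homogeneous polynomial of
positive degree. The fields of the first two kinds then give all
linear functions, and those of the third kind give all monomials of
higher degree. So $\overline{\mathcal F}$ contains all polynomials.

It follows that, at any $s$ distinct points, the differentials of
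finitely many elements of $\mathcal F$ span the sum of the cotangent
spaces. The same elements work for all nearby $s$-tuples. The closure
of $\mathcal C$ is contained in the union of the $\Gamma$-translates
of a compact set of $s$-tuples of distinct points, and finitely many
functions suffice for this compact set. Their differentials descend to
a finite regular cover $M'$. Since $\Omega(M')$ is invariant under
$\Gamma$, this cover is as required.
\end{proof}

\begin{proposition}\label{kernel:prop}
For every $s\geqslant 1$, some subgroup of finite index of $\Gamma$
maps onto $\Z^s$ with finitely presented kernel.
\end{proposition}

\begin{proof}
Take $M'=\mathbb B/\Gamma'$ as in Lemma~\ref{interp:lem}, and put
$\Omega=\Omega(M')$ and $h=\dim_{\mathbb C}\Omega\geqslant ns$. Let
$Z\subset\Omega$ be the cone of forms with infinitely many zeros on
$M'$. It is closed, because $M'$ is compact and the dimension of the
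fibres of a proper holomorphic map is upper semicontinuous. We claim
that $Z$ lies in a countable union of complex submanifolds of
dimension at most $h-s$. Consider
$$I=\big\{(\alpha,x_1,\ldots,x_s)\in\Omega\times\mathcal C:\
\alpha(x_1)=\ldots=\alpha(x_s)=0\big\}.$$
By Lemma~\ref{interp:lem} this is a holomorphic vector bundle of rank
$h-ns$ over $\mathcal C$, so it is a complex manifold of dimension
$h$.

If $\alpha\in Z$, the zero set of $\alpha$ in $\mathbb B$ has an
irreducible component $V$ of positive dimension. It is connected, and
it is non-compact by the maximum principle. So it contains points
$x_1,\ldots,x_s$ at distances $0,2,\ldots,2(s-1)$ from $x_1$. This
$s$-tuple belongs to $\mathcal C$. The fibre of $I\to\Omega$ over
$\alpha$ thus contains a non-empty open subset of $V^s$, and it has
dimension at least $s$. For a holomorphic map on an $h$-dimensional
manifold, the values having such fibres lie in countably many
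submanifolds of dimension at most $h-s$. This proves the claim.

A generic real subspace of $\Omega\cong H^1(M';\R)$ of dimension $s$
therefore meets $Z$ only at the origin. Since $Z$ is a closed cone,
this is an open condition, and we can choose the subspace to be
rational. It then corresponds to an epimorphism $p:\Gamma'\to\Z^s$,
and every non-zero real character of $\Gamma'$ that vanishes on
$\ker p$ is the real part of a holomorphic 1-form with finitely many
zeros.

We conclude by two results on the homotopical
Bieri--Neumann--Strebel--Renz invariants $\Sigma^m$. Llosa Isenrich
and Py~\cite{LP} proved that, on a closed aspherical K\"ahler manifold
of complex dimension $n$, the real part of a holomorphic 1-form with
finitely many zeros defines a class in the invariant $\Sigma^{n-1}$ of
the fundamental group. As $n\geqslant3$, all our characters lie in
$\Sigma^2(\Gamma')$. Renz~\cite{Re} proved that a normal subgroup with
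Abelian quotient of a finitely presented group is finitely presented
if all the non-zero real characters vanishing on it lie in $\Sigma^2$.
So $\ker p$ is finitely presented.
\end{proof}

\paragraph{Conclusion}
It remains to combine this with the estimate of
Section~\ref{upper:section}.

\begin{proof}[Proof of Theorem~\ref{complex:thm}]
Put $M_0=M$ and suppose that $M_{j-1}$ has been constructed. Take a
common finite cover of $M_{j-1}$ and of all the covers of $M$ of
degree at most $j$. It satisfies the same assumptions as $M$, so
Proposition~\ref{kernel:prop} applies to it with $s=2j+1$.
Proposition~\ref{torus:prop} then gives further covers, of volume at
least $N^{2j+1}\vol(M)$, whose fundamental groups have complexity at
most $CN^2$ with $C$ independent of $N$. For $N$ large we obtain a
cover $M_j$ with
$$c(\pi_1M_j)\leqslant\vol(M_j)^{1/j}.$$
The resulting tower is cofinal and has the required property.
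\end{proof}

\end{document}
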